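\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathrm i}\newcommand{\Lv}{L^\vee}
\newcommand{\HH}{\mathcal H}\newcommand{\GG}{\mathcal G}
\newcommand{\cA}{\mathcal A}\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}\newcommand{\bS}{\mathbf S}
\newcommand{\bG}{\mathbf\Gamma}
\newcommand{\pair}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\vol}{\operatorname{vol}}
\newcounter{pphcounter}[section]
\renewcommand{\thepphcounter}{\thesection.\arabic{pphcounter}}
\newcommand{\pph}{\par\bigskip\refstepcounter{pphcounter}\textbf{\thepphcounter.} }
\newcommand{\propo}{\textbf{Proposition.} }
\newcommand{\theo}{\textbf{Theorem.} }
\newcommand{\defi}{\textbf{Definition.} }
\newcommand{\pf}{\par\medskip\textbf{Proof.} }
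\newcommand{\sep}{\par\bigskip\begin{center}------\end{center}\bigskip}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{GAMMA STRUCTURES AND MONODROMY IN SEVERAL VARIABLES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\parbox{340pt}{\small\textbf{Abstract.}
We compute the full monodromy group of the gamma series attached to an arbitrary
balanced gamma product in any number of variables. This gives the monodromy group of every
non--resonant regular $\cA$--hypergeometric system. A finite set of generators is built
from diagonal matrices, Vandermonde matrices and their inverses by a recursion on the
number of variables. In an explicit basis the generators are integral Laurent polynomials
in the exponents, and they describe the gamma series for all complex indices, resonant
or not.}
\end{center}

\bigskip\bigskip

Golyshev and Mellit \cite[Theorem 5.8]{GM} expressed the monodromy of an irreducible
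hypergeometric equation with real indices through diagonal and Vandermonde matrices,
in a basis normalized by a gamma product; see also \cite{Mo}. We extend their theorem to
any number of variables and to arbitrary complex indices.

The obstacle in several variables is the complement of the discriminant, whose
fundamental group is not known in general. Beukers \cite{Be2} computes the subgroup
generated by the local monodromies when there is a basis of Mellin--Barnes integrals and
the parameters are totally non--resonant. \v Spenko and Van den Bergh \cite{SV} find the whole
group for non--resonant quasi--symmetric systems, where the discriminant is an
arrangement of subtori. Individual families have been treated by means of twisted cycles,
for example in \cite{Go}. For general systems, the connection formula between adjacent domains of
convergence is known \cite{BH,CIJ,MH}, and for integral parameters the gamma structure has been
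compared with lattices of cycles \cite{Ir,Han}.

A connection formula only gives the monodromy around a whole cluster of branches of the
discriminant. Mirror symmetry predicts that this monodromy factors according to a
semiorthogonal decomposition \cite{HLS,APW,KS}, and the predicted multiplicities were
confirmed in \cite{HK,HZ}. Our recursion is guided by that picture, and by the
degeneration of a pencil to a path in the secondary polytope used in \cite{DKK}.
What we add is the computation of the analytic monodromy inside a cluster.

\sep

Put $e(x)=\exp(2\pi\I x)$. Let $L$ be a lattice of rank $r$, and let
$b_1,\dots,b_N\in\Lv$ span $\Lv_\Q$ and satisfy $\sum b_i=0$. Zeros and repetitions
are allowed.

\medskip
\defi The \emph{balanced gamma product} with indices $\gamma\in\C^N$ and exponents
$q_i=e(\gamma_i)$ is
$$\bG(s)=\prod_{i=1}^N\frac1{\Gamma(1+\gamma_i+b_i(s))}\qquad(s\in L_\C).$$
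Let $D_i=\gamma_i+\frac1{2\pi\I}\partial_{b_i}$ act on functions of $\phi\in\Lv_\C$, and
put $[D]_k=D(D-1)\cdots(D-k+1)$. The \emph{hypergeometric system} $\HH(\gamma)$ on the torus
$\Lv_\C/\Lv$ is given by the operators
$$\prod_{b_i(l)>0}[D_i]_{b_i(l)}-e(\pair{\phi,l})\prod_{b_i(l)<0}[D_i]_{-b_i(l)}
\qquad(l\in L).$$
We call $\gamma$ \emph{generic} if it is real and the $q_i$ are algebraically independent
over $\Q$.

\medskip
Suppose that the $b_i$ generate $\Lv$. Then $\HH(\gamma)$ is the $\cA$--hypergeometric
system for $\cA\colon\Z^N\to\Z^N/b(L)$ with parameter $\cA\gamma$, its Euler equations having
been solved. Every homogeneous $\cA$ arises in this way. One calls $\gamma$
\emph{non--resonant} if no lattice translate of $\cA\gamma$ lies in the complex span of a
facet of the cone $\R_{\ge0}\cA$. We use the following known facts. (Repeated columns
of $\cA$ do no harm, as solutions depend only on the sum of the corresponding variables.)

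\medskip
\textbf{Proposition A.} Let the $b_i$ generate $\Lv$.
\begin{enumerate}
\item The rank of $\HH(\gamma)$ is $\vol\cA$ if $\gamma$ is non--resonant \cite{GKZ,Ad}.
The parameters with a different rank lie in finitely many translates of the spans of proper
faces of $\R_{\ge0}\cA$ \cite{MMW}.
\item For non--resonant $\gamma$, the operator $D_i$ maps the solutions of $\HH(\gamma)$
isomorphically to those of the system with $\gamma_i$ lowered by $1$
\cite[Theorem 2.1]{Be1}.
\item For generic $\gamma$, the local systems of solutions of $\HH(\gamma)$ and
$\HH(-\gamma)$ are dual (\cite[\S4]{Wa}, combined with (ii)).
\end{enumerate}

\sep

Here is the argument in outline. The hyperplanes spanned by the $b_i$ cut $\Lv_\R$ into
chambers, and there is a basis of gamma series when $\Im\phi$ is deep in a chamber.
Across a wall $\ell^\perp$ only the restrictions of $\bG$ to lines parallel to $\ell$
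matter. Up to an exponential factor they are of Paley--Wiener type, so the two bases are
related by Vandermonde matrices. The same computation isolates the solutions that are
singular at the wall. Their leading coefficients form another balanced gamma product, in
$r-1$ variables, in which all the factors that vary along $\ell$ are merged into one.
A rescaling makes the leading terms exact in the limit, and we prove that no two branches of
the discriminant collide on the way. So the monodromy inside the cluster is read off from
the smaller product. A general line meets the discriminant only in such clusters, and
this gives the main result, Theorem \ref{main}.

The indices are generic throughout, except in \ref{disc}, \ref{location}, \ref{allgamma}
and \ref{main}--\ref{rankone}.

\section{The Paley--Wiener property along a line}

Let $\ell_i$, $i\in Z$, be non--zero integers with sum $0$, and let $c_i\in\R$. Put
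$Z_\pm=\{i:\pm\ell_i>0\}$, $n=\sum_{Z_+}\ell_i$, $\nu=\sum c_i+|Z|/2-1$, and
$$G(\sigma)=\prod_{i\in Z}\frac{\ell_i^{\,c_i+\ell_i\sigma}}{\Gamma(1+c_i+\ell_i\sigma)},
\qquad Q_\pm(A)=\prod_{i\in Z_\pm}\bigl(1-e(c_i)A^{\ell_i}\bigr),$$
where $\arg\ell_i\in\{0,\pi\}$. Assume that $\nu\notin\Z$, and that the roots
$A_1,\dots,A_n$ of $Q_+$ and $B_1,\dots,B_n$ of $Q_-$ are $2n$ distinct numbers.

\pph\label{pw}\propo One has $G(\sigma)=\int h(x)e(-\sigma x)\,dx$ for a distribution $h$
supported on $[0,n]$ and analytic off $\Z$. The series
$\sum_{e(\sigma)=A}G(\sigma)e(\sigma x)$ converges for $\Im x>0$ if $A=A_j$, and for
$\Im x<0$ if $A=B_j$. In both cases it continues to $\R\setminus\Z$ as
$\sum_kA^{-k}h(x+k)$. For $0<x<1$,
$$h(x)=c\,\frac{(2\pi\I x)^\nu}{\Gamma(1+\nu)}\,F(x),$$
where $\arg\I=\pi/2$, the function $F$ is holomorphic for $|x|<1$, $F(0)=1$, and
$c\ne0$ depends only on the $\ell_i$.

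\pf Put $c_\pm=\sum_{Z_\pm}c_i$. By the multiplication formula, $G$ is a constant depending
only on the $\ell_i$ times
$$e\Bigl(\frac{c_--n\sigma}2\Bigr)\prod_{j=1}^n
\frac1{\Gamma(\sigma-\alpha_j+1)\Gamma(-\sigma+\beta_j+1)}.$$
Here $1-\alpha_j$ and $1+\beta_j$ run through the numbers $(c_i+k)/|\ell_i|$,
$1\le k\le|\ell_i|$, with $i\in Z_+$ and $i\in Z_-$ respectively. Everything but the last
formula now follows from \cite[1.5, 4.1, 5.4]{GM} by a shift of $n/2$.

If all $\beta_j>\alpha_j$, then by \cite[4.3, 4.4]{GM} the product over $j$ is the Fourier
transform of the convolution of the functions
$e((\alpha_j+\beta_j)y/2)(2\cos\pi y)^{\beta_j-\alpha_j}/\Gamma(\beta_j-\alpha_j+1)$ on
$|y|<1/2$. We have $\sum(\beta_j-\alpha_j)=\nu+1-n$. By the beta integral, the value of the
convolution at $y=x-n/2$, for small $x>0$, is
$$e\Bigl(-\tfrac14\sum(\alpha_j+\beta_j)\Bigr)(2\pi)^{\nu+1-n}\frac{x^\nu F(x)}{\Gamma(1+\nu)}$$
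with $F$ holomorphic and $F(0)=1$. Lowering $\beta_j$ by $1$ amounts to applying
$\beta_j-\frac1{2\pi\I}\frac d{dy}$, which preserves this formula, so it holds in general.
It remains to note that $\sum(\alpha_j+\beta_j)=c_--c_++(|Z_-|-|Z_+|)/2$, and that the
hypergeometric equation for $h$ is singular only at $x\in\Z$. \qed

\pph\label{sing}\propo For $0<x<1$ put $p(A)=\sum_{k=0}^{n-1}A^{-k}h(x+k)$. Then
$$p(A_j)-\frac{Q_-(A_j)}{1-e(\nu)}\,h(x)$$
extends holomorphically to $|x|<1$. The polynomial in $A^{-1}$ of degree $<n$ that agrees with
$Q_-$ at all $A_j$ has constant term $1-e(\nu)$.

\pf For $-1<x<0$ put $\tilde p(A)=\sum_{k=1}^nA^{-k}h(x+k)$. Let arrows denote continuation
from $(0,1)$ to $(-1,0)$ through the upper or the lower half--plane. By \ref{pw},
$p^\uparrow(A_j)=\tilde p(A_j)$ and $p^\downarrow(B_j)=\tilde p(B_j)$. The polynomial
$p^\downarrow-\tilde p$ in $A^{-1}$ has degree $\le n$ and constant term $h^\downarrow$, so
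it equals $h^\downarrow Q_-$. Hence
$p^\downarrow(A_j)-p^\uparrow(A_j)=Q_-(A_j)h^\downarrow$, while
$h^\downarrow-h^\uparrow=(1-e(\nu))h^\downarrow$. Our function is therefore single--valued.
It is holomorphic, because the solutions near $x=0$ are spanned by $x^\nu F$ and $n-1$
holomorphic ones. Finally, interpolate these $n$ functions by a polynomial in $A^{-1}$. Its
constant term is a holomorphic multiple of $h$, hence zero. \qed

\section{Chambers, Vandermonde matrices, wall matrices}

\pph\textbf{Chambers.} Consider the arrangement of all hyperplanes in $\Lv_\R$ spanned by
some of the $b_i$. Its open cells are \emph{chambers}, and its cells of codimension one are
\emph{walls}. For a chamber $C$, let $\cI_C$ consist of the sets $I$ such that
$b_I=(b_i)_{i\in I}$ is a basis of $\Lv_\Q$ whose positive cone contains $C$.

For the class $t\in L_\C/L$ of $s$ and for $m\in\Lv$ write $t^m=e(m(s))$. Put
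$$u_i=q_it^{b_i},\qquad X_I=\{t:u_i(t)=1\text{ for }i\in I\},\qquad
X_C=\bigcup_{I\in\cI_C}X_I.$$
By genericity $u_j\ne1$ on $X_I$ for $j\notin I$, so $|X_C|=\sum_{\cI_C}|\det b_I|$. When
the $b_i$ generate $\Lv$ this number is $\vol\cA$, as the complements of the sets $I$ form a
triangulation of $\cA$. Put
$$R=\Z[q_1^{\pm1},\dots,q_N^{\pm1}],\qquad P=R[t^m:m\in\Lv],\qquad P_I=P/(1-u_i:i\in I),$$
and let $K_C$ be the image of $P$ in $\prod_{\cI_C}P_I$. This ring does not depend on
$\gamma$. It is the equivariant $K$--ring of a toric stack, and the next proof is the usual
shelling argument.

The sets $I\in\cI_C$ are the supports of the vertices of the simple polyhedron
$\{y\in\R^N_{\ge0}:\sum y_ib_i=\omega\}$, where $\omega\in C$. Order them by a general linear
function with positive coefficients. Let $J(I)$ be the set of $j\notin I$ such that the
edge from $I$ along which $y_j$ grows is descending, and put $f_I=\prod_{j\in J(I)}(1-u_j)$.

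\pph\label{free}\propo The elements $t^mf_I$, where $I\in\cI_C$ and $m$ runs through
representatives of $\Lv/\Z b_I$, form an $R$--basis of $K_C$, and a basis of the space
$\C^{X_C}$ of functions on $X_C$.

\pf The vertex $I$ is the lowest one of the face $\{y_j=0,\ j\in J(I)\}$. So $f_I$ vanishes
in $P_{I'}$ for all $I'<I$. Conversely, let $f\in P$ vanish in all these $P_{I'}$. For
$j\in J(I)$ the descending edge ends at some $I'\subset I\cup\{j\}$, so $1-u_j$ divides $f$ in
$P_I=\Z[t^m,u_j^{\pm1}:j\notin I]$. These are distinct primes, so $f_I$ divides $f$ there.
Thus $K_C$ has a filtration with quotients $f_IP_I$. The $t^m$ form a basis both of $P_I$
and of $\C^{X_I}$, and $f_I$ has no zeros on $X_I$. \qed

\pph\label{derived}\textbf{The derived product.} Let $W\subset\ell^\perp$ be a wall between
chambers $C_+$ and $C_-$, with $\ell\in L$ primitive and positive on $C_+$. Put
$\ell_i=b_i(\ell)$ and $Z=\{i:\ell_i\ne0\}$, define $Z_\pm$ and $n$ as before, and put
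$Q_\pm=\prod_{Z_\pm}(1-u_i)$. Choose $m\in\Lv$ with $m(\ell)=1$. The lattice $L'=\ker m$ is
dual to $\Lv\cap\ell^\perp$. Let $t\mapsto t'\in L'_\C/L'$ be the projection along $\ell$.

The \emph{derived product} $\bG'$ is the balanced gamma product on $L'$ with the data
$(b_i,\gamma_i)$ for $i\notin Z$ and one more pair
$$b_0=\sum_{i\in Z}b_i,\qquad\gamma_0=\sum_{i\in Z}\gamma_i+\frac{|Z|}2-1,\qquad
\text{so that}\quad u_0=(-1)^{|Z|}\prod_{i\in Z}u_i.$$
Its indices are again generic. We mark its objects by primes. Let $X_W$ be the union of the
$X'_{I'}$ over the bases $I'\not\ni0$ whose cone contains $W$. For any chamber $C'$ of
$\bG'$ that meets $W$, this is the part of $X'_{C'}$ where $u_0\neq1$.

A set $I\in\cI_{C_\pm}$ either meets both $Z_+$ and $Z_-$ and belongs to both chambers, or is
$I'\cup\{i\}$ with $I'$ as above and $i\in Z_\pm$. Hence $X_{C_\pm}$ consists of the
\emph{common} points $X_{C_+}\cap X_{C_-}$ and of the $n$ roots of $Q_\pm$ over each
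$t'\in X_W$.

\pph\textbf{Three matrices.} Let $f\in\C^{X_{C_+}}$. Over each $t'\in X_W$, interpolate $f$ by
a polynomial in $t^{-m}$ of degree $<n$. Let $(\rho f)(t')$ be its constant term. Let
$\Pi f\in\C^{X_{C_-}}$ be given by its values at the roots of $Q_-$, and by $f$ at the common
points. Thus, if $A_j$ and $B_j$ are the values of $t^m$ at the roots of $Q_+$ and $Q_-$ over
$t'$, the block of $\Pi$ is $\mathrm V_B\mathrm V_A^{-1}$ and the block of $\rho$ is the first row
of $\mathrm V_A^{-1}$, where $\mathrm V_A=(A_j^{-k})$, $0\le k<n$. Finally, define
$\kappa\colon\C^{X_W}\to\C^{X_{C_+}}$ by
$$(\kappa f)(t)=\frac{Q_-(t)}{1-u_0(t')}\,f(t'),$$
with the value $0$ at the common points. By \ref{sing}, $\rho\kappa=1$.

\pph\label{gens}\defi Call $(\omega,w)\in\Lv_\R\times\Lv$ \emph{admissible} if $\omega$ lies
in a chamber and the line $\omega+\R w$ meets only chambers and walls. We define finite sets of
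matrices $\GG(W)$ and $\GG(\omega,w)$ by induction on $r$.
\begin{enumerate}
\item For a wall $W$ with a chosen side $C_+$, pick $\omega'\in W$ such that $(\omega',b_0)$ is
admissible for $\bG'$. Then $\GG(W)$ consists of the operators
$$1+\kappa(g-1)\rho\quad\text{on }\C^{X_{C_+}},$$
where $g$ is either the diagonal matrix $u_0$ or the principal submatrix, indexed by $X_W$, of an
element of $\GG'(\omega',b_0)$.
\item Let the ray $\omega+\R_{\ge0}w$ pass through $C_0,W_1,C_1,\dots,W_p,C_p$, and take
$C_{j-1}$ as the positive side of $W_j$. Write $\ell^{(j)},m_j,\Pi_j$ for the data of $W_j$, and
put $\Theta_j=\Pi_{j-1}\cdots\Pi_1$. Then $\GG(\omega,w)$ consists of the operators
$$\Theta_j^{-1}\,t^{km_j}\,g\,t^{-km_j}\,\Theta_j\quad\text{on }\C^{X_{C_0}},$$
where $1\le j\le p$, $0\le k<|w(\ell^{(j)})|$ and $g\in\GG(W_j)$. It is empty if $w=0$, in
particular if $r=0$.
\end{enumerate}

\pph\label{integral}\propo One has $\Pi K_{C_+}=K_{C_-}$. Each $g\in\GG(W)$ is invertible, and
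$(g^{\pm1}-1)K_{C_+}\subset Q_-K_{C_+}$. Hence in the bases \ref{free} all matrices of
\ref{gens} are invertible over $R$.

\pf Let $P'=R[t^\mu:\mu\in\Lv\cap\ell^\perp]$ and $P_0=\bigoplus_{k=0}^{n-1}t^{-km}P'$. Let
$K_W$ be the image of $P'$ in $\C^{X_W}$. As Laurent polynomials in $t^m$, the $Q_\pm$ have
width $n$ and invertible extreme coefficients, so $P=P_0\oplus Q_\pm P$. Also $Q_\pm=0$ on
$X_{C_\pm}$. For $f\in P_0$, the operator $\Pi$ takes $f|_{X_{C_+}}$ to $f|_{X_{C_-}}$, and $\rho$
takes it to its constant term. This proves the first claim and shows that
$\rho K_{C_+}\subset K_W$.

We now use induction on $r$. At each wall crossed by the ray $\omega'+\R_{\ge0}b_0$, the index
$0$ belongs to the negative set. This has two consequences for $g\in\GG'(\omega',b_0)$.

First, a function on the positive side that is supported on $\{u_0=1\}$ is supported on common
points. It is killed by $\rho$ and keeps its support under $\Pi$. So $g$ fixes the functions
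that vanish on $X_W$, and its submatrix $\bar g$ is the induced invertible operator on the
quotient $\C^{X_W}$.

Second, $1-u_0$ divides the polynomial $Q_-$ of each such wall. Since $\Pi^{-1}$ is computed by
taking the remainder modulo $Q_-$, it preserves divisibility by $1-u_0$. By induction,
$(g^{\pm1}-1)K'_{C'}\subset(1-u_0)K'_{C'}$, where $C'\ni\omega'$.

Therefore $(\bar g^{\pm1}-1)K_W\subset(1-u_0)K_W$. This also holds for $\bar g=u_0$, and the factor
$1-u_0$ cancels the denominator of $\kappa$. As $\rho\kappa=1$, the inverse of
$1+\kappa(\bar g-1)\rho$ is $1+\kappa(\bar g^{-1}-1)\rho$. \qed

\medskip
The proof describes these matrices over $R$ without reference to $\gamma$.

\section{Singularities and local solutions}

\pph\label{disc}\textbf{The discriminant.} For $\xi\in L_\C\setminus\{0\}$ put
$E=\{i:b_i(\xi)\ne0\}$, and consider the Horn--Kapranov condition \cite{Ka}
\begin{equation}\label{hk}
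e(\pair{\phi,l})=\prod_{i\in E}b_i(\xi)^{b_i(l)}\quad
\text{for all $l\in L$ such that $b_i(l)=0$ for $i\notin E$.}
\end{equation}
It is invariant under scaling of $\xi$, and is equivalent to
\begin{equation}\label{hk2}
\phi\in\frac1{2\pi\I}\sum_{i\in E}b_i\log b_i(\xi)+\sum_{i\notin E}\C b_i+\Lv.
\end{equation}
Let $\Delta^\sharp$ be the closure of the set of $\phi$ that satisfy \eqref{hk} for some $\xi$.
It is the preimage of a subvariety of dimension $<r$ in the torus. Let $\Delta$ be its part of
codimension one. For a wall $W$ we use the coordinates $x\in\C$, $\phi'\in\ell^\perp_\C$ given by
$$\phi=\phi_W+xm+\phi',\qquad\phi_W=\frac1{2\pi\I}\sum_{i\in Z}b_i\log\ell_i .$$

\pph\label{location}\propo
\begin{enumerate}
\item Solutions of $\HH(\gamma)$ continue along every path that avoids $\Delta$, and
continuation preserves holomorphic dependence on $\gamma$.
\item At a general point of $\Delta$, the conormal vector $\xi$ satisfies \eqref{hk}.
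\item There is $d>0$ such that for each $\phi\in\Delta$ the point $\Im\phi$ is within distance
$d$ of a hyperplane of the arrangement. If it is within distance $d$ of only one, $\ell^\perp$,
then $\operatorname{dist}(x,\Z)<1/10$.
\end{enumerate}

\pf (i) A common zero $\xi\ne0$ of the principal symbols satisfies \eqref{hk}. So locally off
$\Delta^\sharp$, by the Nullstellensatz, the system expresses all derivatives of some order
through lower ones, with coefficients holomorphic in $\phi$ and polynomial in $\gamma$. It is
thus a connection, and continuation is governed by linear ordinary differential equations
holomorphic in $\gamma$. Solutions extend over subsets of codimension two.

(ii) Differentiate \eqref{hk2} and pair with $\xi$. This gives
$2\pi\I\pair{d\phi,\xi}=\sum_i d\,b_i(\xi)=0$.

(iii) Take a sequence of solutions $(\phi_k,\xi_k)$ of \eqref{hk}. After scaling and passing to a
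subsequence, $E$ is constant and $\xi_k\to\xi\neq0$. By \eqref{hk2}, $\Im\phi_k$ stays at bounded
distance from the span of the $b_i$ with $b_i(\xi)=0$. This span is an intersection of
hyperplanes of the arrangement. If the distance to every hyperplane but $\ell^\perp$ tends to
infinity, then the span is $\ell^\perp$ and $\xi\in\C\ell$. In that case \eqref{hk} with $l=\ell$
gives $e(x_k)\to1$. \qed

\medskip
We say that a point is \emph{deep} in a chamber or a wall if it is sufficiently far from all
hyperplanes not containing it.

\pph\label{basis}\propo For $t\in X_C$ the series
$$S_t(\phi)=\sum_{s\in L_\C,\ s\equiv t\bmod L}\bG(s)\,e(\pair{\phi,s})$$
converge when $\Im\phi$ is deep in $C$. They form a basis of a local system $\cS(\gamma)$ of
solutions on $\Lv_\C\setminus\Delta$ that does not depend on $C$. Its dual is
$\cS(-\gamma)$.

\pf For $t\in X_I$ the non--zero terms are those with $\gamma_i+b_i(s)\ge0$ for $i\in I$.
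Since $\sum b_i=0$, Stirling's formula gives $|\bG(s)|\le\exp O(1+|s|)$ for bounded $\Im s$, whence
convergence. The functional equation of $\Gamma$ shows that the $S_t$ are solutions. They are
independent because their supports are disjoint and non--empty.

If the $b_i$ generate $\Lv$, Proposition A finishes the proof. In general let $\bar L\supset L$
be dual to the lattice that they generate. Let $\cS(\gamma)$ be the sum of the $[\bar L:L]$
translates by $\Lv$ of the solution sheaf for $\bar L$. Each $S_t$ is a linear combination of
translates of a series for $\bar L$. Comparing dimensions, we see that the sum is direct and that
the $S_t$ are a basis. Duality follows summand by summand. \qed

\medskip
Put $\bS_C=(S_t)\in\C^{X_C}$. Then $\bS_C(\phi+\mu)=t^\mu\bS_C(\phi)$ for $\mu\in\Lv$. We say
that a loop has \emph{monodromy} $g$ if it continues $\bS_C$ to $g\bS_C$.

\pph\label{allgamma}\textbf{Arbitrary indices.} For any $\gamma\in\C^N$, the specialization
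$K_{C,\gamma}=K_C\otimes_R\C$ is the algebra of functions on a finite subscheme of $L_\C/L$ with
support $X_C$. Define $\bS_C(\phi)\in K_{C,\gamma}$, at a point $t\equiv s$, as the sum over
$l\in L$ of the classes of the germs $\bG(s+l)e(\pair{\phi,s+l})$. This is the analogue of the
derived periodic distributions of \cite{GM}.

The coordinates of $\bS_C$ in the basis \ref{free} are holomorphic in $\gamma$. Indeed, fix
$(\gamma,s)$ and let $J_l=\{i:\gamma_i+b_i(s+l)\notin\Z_{\ge0}\}$. On a neighbourhood of
$(\gamma,s)$ independent of $l$, the $l$--th term is divisible by $\prod_{J_l}(1-u_i)$. This
product is zero in $K_C$ unless $J_l$ misses some $I\in\cI_C$. The terms for which it does
converge normally on that neighbourhood, by the estimate in \ref{basis}. Being holomorphic in
$\gamma$, the coordinates solve $\HH(\gamma)$ for all $\gamma$.

\section{Solutions along a wall}

\pph\label{zariski}\textbf{Slices.} We use the following form of Zariski's argument. Let
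$\mathcal T$ be a bundle of discs or cylinders over a convex open set $B\subset\C^{r-1}$. Let
$\Delta\subset\mathcal T$ be a hypersurface, proper and finite over $B$, that is avoided by a
continuous section. Then $\pi_1(\mathcal T\setminus\Delta)$ is generated by any \emph{general}
fibre, that is, one near which $\Delta$ is unramified over $B$. Indeed, removing the other
fibres is surjective on $\pi_1$ and leaves a fibre bundle with a section, and loops in the
section contract in $\mathcal T\setminus\Delta$.

Fix a wall $W$. Let $\Omega_W$ be the convex set of $\phi$ such that $\Im\phi$ is on the same
side as $W$ of every hyperplane other than $\ell^\perp$, at distance $>d$. By
\ref{location}, $\Delta\cap\Omega_W$ lies over small discs about the points $x\in\Z$. For
$w(\ell)\ne0$ consider the \emph{tube}
$$\{\phi_W+xw/w(\ell)+\phi'\ :\ |x|\le1/4,\ \Im\phi'\text{ deep in }W\}.$$
Continue $\bS=\bS_{C_+}$ to $x=1/4$ from the upper half--plane, and let $N_W$ be its monodromy
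group in the tube. This is the monodromy group of any general slice $\phi'=\mathrm{const}$, so it
does not depend on the depth. It does not depend on $w$ either, since a tube contains deeper
tubes of every other direction.

\pph\label{wall}\propo
\begin{enumerate}
\item After continuation through $0<x<1$, one has $\bS_{C_-}=\Pi\bS$.
\item The components of $\Psi=\rho\bS$ are
$$\Psi_{t'}=c'\sum_{s'\equiv t'\bmod L'}\bG'(s')\,e(\pair{\phi',s'})\,
(2\pi\I x)^{\gamma_0+b_0(s')}F_{s'}(x),$$
where $c'\ne0$ is independent of $t'$, each $F_{s'}$ is holomorphic for $|x|<1$, and
$F_{s'}(0)=1$. The series converges normally on compact subsets of the universal cover of
$\Omega_W\cap\{1/10<|x|<9/10\}$.
\item The vector $\bS-\kappa\Psi$ is holomorphic in the tube.
\item Loops in the tube transform $\Psi$ by a group of matrices $\bar N_W$, and
$N_W=\{1+\kappa(g-1)\rho:g\in\bar N_W\}$.
\end{enumerate}
Part (i) is a form of the known connection formula \cite{BH,CIJ,MH}.

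\pf On $\Omega_W\cap\{\operatorname{dist}(x,\Z)>1/10\}$, each continuation of $S_t$ is
multiplied by the character $t'$ under integral shifts of $\phi'$. So it has a normally convergent
Fourier expansion in the $e(\pair{\phi',s'})$, $s'\equiv t'$. The coefficients are integrals
over a compact torus, so they can be continued in $x$ one at a time.

Write $s=s'+\sigma\ell$, and define $G$ by $c_i=\gamma_i+b_i(s')$. Then
$\nu=\gamma_0+b_0(s')$, and the coefficient of $e(\pair{\phi',s'})$ in $S_t$ is
$$\prod_{i\in Z}\ell_i^{-\gamma_i}\prod_{i\notin Z}\frac1{\Gamma(1+\gamma_i+b_i(s'))}
\sum_{e(\sigma)=t^m}G(\sigma)e(\sigma x).$$
For a common point $t\in X_I$ the sum is finite, because $I$ meets both $Z_+$ and $Z_-$. For the
other points, \ref{pw} and \ref{sing} apply. This gives (i) and (ii), and it gives (iii)
coefficientwise. The maximum principle in $x$ completes (iii).

Let $T$ be the loop $|x|=1/4$. The components of $\bS-\kappa\Psi$ and of $\Psi$ together span
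$\cS(\gamma)$. The former are fixed by all loops in the tube, and $T$ multiplies $\Psi_{t'}$ by
$u_0(t')\neq1$. So $\ker(T-1)$ is fixed by all loops in the tube, and the $\Psi_{t'}$ are a basis of
$\operatorname{im}(T-1)$. The same is true for $-\gamma$. By duality,
$\operatorname{im}(T-1)$ is the annihilator of $\ker(T-1)\subset\cS(-\gamma)$. It is therefore
stable, and (iv) follows. \qed

\pph\textbf{Rescaling.} For $\zeta\in\C$, $\eta\ne0$ and $Y\in\ell^\perp_\C$ put
\begin{equation}\label{scale}
x=\eta\zeta,\qquad\phi'=Y-\frac{\log(2\pi\I\eta)}{2\pi\I}\,b_0 .
\end{equation}
A Laurent polynomial defining $\Delta$ becomes a single--valued function of $(\zeta,\eta,Y)$,
meromorphic along $\eta=0$. So the closure $\Sigma$ of the preimage of $\Delta$ is an analytic
hypersurface in $\C\times\C\times\ell^\perp_\C$. We show that its branches do not collide at
$\eta=0$.

\pph\label{nocoll}\propo For almost all $Y_0$, near each of its points $(\zeta_0,0,Y_0)$ the set
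$\Sigma$ is the graph of one holomorphic function $\zeta=f(\eta,Y)$.

\pf Excluding a set of $Y_0$ of measure zero, we may assume that locally
$\Sigma\cap\{\eta=0\}$ is a graph $\zeta=f_0(Y)$, and that $\Sigma$ is finite over the
$(\eta,Y)$--space and unramified off $\eta=0$. Then $\Sigma$ is a union of Puiseux graphs
$\zeta=f(\eta^{1/k},Y)$ with $f$ holomorphic and $f(0,Y)=f_0(Y)$. It suffices to show that $f_0$
determines $f$, and we may do this near a general $Y$.

Put $v=-\partial f/\partial Y\in L'_\C$. For fixed $\eta\ne0$ the equation $x=\eta f$ describes a
piece of $\Delta$ with conormal $\xi=\ell+\eta v$. Let
$$E'=\{i\notin Z:b_i(v)\not\equiv0\},\qquad
\Lambda=\{l\in L':b_i(l)=0\text{ for }i\notin Z\cup E'\}.$$
Then $v\in\Lambda_\C$, the forms $b_i$ with $i\in E'$ embed $\Lambda_\C$ in $\C^{E'}$, and
$\sum_{E'}b_i=-b_0$ on $\Lambda$. By \ref{location}(ii) we may apply \eqref{hk} to $\ell$ and to
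$l\in\Lambda$. The powers of $\eta$ cancel, and we get
\begin{align}
e(\eta f)&=\prod_{i\in Z}\bigl(1+\eta\,b_i(v)/\ell_i\bigr)^{\ell_i},\label{first}\\
e(\pair{Y,l})&=\prod_{i\in Z}\bigl(1+\eta\,b_i(v)/\ell_i\bigr)^{b_i(l)}
\prod_{i\in E'}\Bigl(\frac{b_i(v)}{2\pi\I}\Bigr)^{b_i(l)}.\label{second}
\end{align}

For $i\in E'$ let $y_i(Y)\eta^{a_i}$ be the leading term of $b_i(v)$. The vector $y(Y)$ lies in
the subspace $\Lambda_a=\lim_{\eta\to0}\operatorname{diag}(\eta^{-a_i})\Lambda_\C$ of $\C^{E'}$.
This subspace has dimension $\operatorname{rk}\Lambda$ and is stable under
$\operatorname{diag}(\lambda^{a_i})$ for $\lambda>0$. Consider the map
$$\chi\colon\Lambda_a\cap(\C^*)^{E'}\to\operatorname{Hom}(\Lambda,\C^*),\qquad
\chi(y)(l)=\prod_{i\in E'}(y_i/2\pi\I)^{b_i(l)}.$$
The leading terms of \eqref{second} give $\sum a_ib_i=0$ on $\Lambda$, and
$\chi(y(Y))=e(\pair{Y,\cdot})$. By the second identity $\chi$ is a submersion at $y(Y)$, hence a
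local isomorphism. By the first, $\chi$ is constant on the curve
$\operatorname{diag}(\lambda^{a_i})y(Y)$. So all $a_i$ are zero.

It follows that $E'$ and $\Lambda$ are determined by $v|_{\eta=0}=-\partial f_0/\partial Y$, and
that \eqref{second}, as a system for $v\in\Lambda_\C$, has invertible Jacobian at $\eta=0$. By the
implicit function theorem $f_0$ determines $v$. Then \eqref{first} determines $\eta f$, which tends
to $0$ with $\eta$. \qed

\medskip
For $\Im\phi_0$ deep in a chamber $C$ and $w\in\Lv$, let $H(\phi_0,w)$ be the monodromy group of
$\bS_C$ in the half--plane $\{\phi_0+\theta w:\Im\theta\ge0\}\setminus\Delta$.

\pph\label{descent}\theo Let $C'$ be a chamber of the derived product. For almost all $Y$ with
$\Im Y$ deep in both $W$ and $C'$, the group $\bar N_W$ is generated by $u_0$ and by the principal
submatrices on $X_W$ of the elements of $H'(Y,b_0)$. These elements preserve the space of functions
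vanishing on $X_W$.

\pf Under \eqref{scale} we have $\Psi=c'(2\pi\I\eta)^{\gamma_0}\psi$, where
$$\psi_{t'}(\zeta,\eta,Y)=\sum_{s'\equiv t'}\bG'(s')\,e(\pair{Y,s'})\,
\zeta^{\gamma_0+b_0(s')}F_{s'}(\eta\zeta).$$
Let $\zeta$ vary on the universal cover of the annulus $1/2<|\zeta|<2$. The series converges
normally for $|\eta|=1/4$ by \ref{wall}(ii), hence for $|\eta|\le1/4$ by the maximum principle.
For every $\eta\ne0$ it represents, up to a scalar, an analytic continuation of $\Psi$. At $\eta=0$,
\begin{equation}\label{limit}
\psi_{t'}(\zeta,0,Y)=\zeta^{\gamma_0}\,S'_{t'}\Bigl(Y+\frac{\log\zeta}{2\pi\I}\,b_0\Bigr).
\end{equation}

Fix $Y$ so that \ref{nocoll} holds and the slice $\eta=1/4$ of the tube is general. Call the points
of $\Sigma$ over $(\eta,Y)$ \emph{punctures}. Outside a finite set of values of $\eta$ in the disc
$|\eta|\le 1/4$, the punctures with $|\zeta|\le2$ are isolated and move holomorphically without
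collisions. This finite set contains neither $0$ nor $1/4$.

For $\eta\ne0$ outside this set, choose a radius $a\in(1/2,2)$ with no puncture on $|\zeta|=a$.
Consider the assertion that the loops in the punctured disc $|\zeta|\le a$ preserve the span of the
sections $\psi_{t'}$ of $\cS(\gamma)$, and transform $\psi$ by exactly the group $\bar N_W$. It does
not depend on $a$, since a loop in the annulus acts on $\psi$ by a power of $u_0$, whatever
punctures it encircles. It is locally constant in $\eta$, by isotopy. It holds at $\eta=1/4$. By
connectedness it holds for all small $\eta\ne0$.

Now choose $a$ for $\eta=0$. Remove from the disc the punctures, the point $0$ and the finitely many
points coming from $\Delta'$ in \eqref{limit}. Choose finitely many loops that generate the
fundamental group of what is left. By \ref{nocoll}, they also generate the fundamental group of the
punctured disc for small $\eta\ne0$. So their matrices $g$ generate $\bar N_W$.

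Along each of these loops the continuation of $\psi$ is holomorphic for small $\eta\ne0$ and for
nearby $Y$. Its Laurent coefficients of negative order in $\eta$ vanish at the start of the loop,
hence everywhere along it. So the relation $\psi\mapsto g\psi$ persists at $\eta=0$. The
$S'_{t'}$ are independent, so by \eqref{limit} the rows indexed by $X_W$ of the monodromy matrix of
$\zeta^{\gamma_0}\bS'_{C'}$ are $(g,0)$. These monodromy matrices generate the same group as $u_0$
and $H'(Y,b_0)$. \qed

\section{Hypergeometric monodromy in several variables}

\pph\label{rays}\propo
\begin{enumerate}
\item The set $\GG(W)$ generates $N_W$.
\item Let $(\omega,w)$ be admissible and $a\in\C^*$. For almost all $\phi_0$ with $\Im\phi_0$
within distance $1$ of a large multiple of $\omega$,
$$\langle\, at^w,\ H(\phi_0,w)\,\rangle=\langle\, at^w,\ \GG(\omega,w)\,\rangle.$$
\end{enumerate}

\pf Part (ii) is trivial for $w=0$, so for $r=0$. Part (ii) for the derived product, with
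$at^w=u_0$, implies (i) by \ref{descent} and \ref{wall}(iv). It remains to deduce (ii) from (i) in
the same rank.

Use the notation of \ref{gens}(ii), and let $x_j$ be the coordinate $x$ of $W_j$. By admissibility,
each point of the half--plane has imaginary part far from all hyperplanes but at most one. By
\ref{location}(iii), the half--plane meets $\Delta$ only in the discs $|x_j-k|\le1/4$, where
$1\le j\le p$ and $k\in\Z$. They form $p$ widely separated horizontal rows. For almost all $\phi_0$
each disc is a general slice of a tube translated by $km_j$. Reach the $j$--th row through the gaps
$0<x_i<1$ of the earlier rows. By \ref{wall}(i), $H(\phi_0,w)$ is then generated by the groups
$$N_{j,k}=\Theta_j^{-1}t^{km_j}N_{W_j}t^{-km_j}\Theta_j.$$

Let $H_0$ be the right hand side of (ii). By (i), it is generated by $at^w$ and the $N_{j,k}$ with
$0\le k<|w(\ell^{(j)})|$. Put $\tau_j=\Theta_j^{-1}at^w\Theta_j$, so that $\tau_1\in H_0$. Suppose
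that $\tau_j\in H_0$. Conjugation by $\tau_j$ corresponds to translation by $w$, and carries
$N_{j,k}$ to $N_{j,k+w(\ell^{(j)})}$. So $H_0$ contains $N_{j,k}$ for all $k\in\Z$. Next,
$\tau_{j+1}\tau_j^{-1}$ is the monodromy of a closed loop that crosses the $j$--th row through one
gap and returns through its translate by $w$. Hence $\tau_{j+1}\in H_0$, and we conclude by
induction on $j$. \qed

\pph\label{main}\textbf{Theorem on the full monodromy group.} Let $\bG$ be any balanced gamma
product and $C$ a chamber. Put $U=(\Lv_\C\setminus\Delta)/\Lv$, with a base point whose imaginary
part is deep in $C$.
\begin{enumerate}
\item For each $\lambda\in\pi_1(U)$ there is a unique matrix $M_\lambda$, invertible over
$\Z[q_1^{\pm1},\dots,q_N^{\pm1}]$, such that for \emph{every} $\gamma\in\C^N$ continuation along
$\lambda$ takes $\bS_C$ to $M_\lambda\bS_C$ in the basis \ref{free}. The connection formulas
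$\bS_{C_-}=\Pi\bS_{C_+}$ also hold for every $\gamma$.
\item Let $(\omega,w)$ be any admissible pair with $\omega\in C$ and $-w\in C$. The group of all
$M_\lambda$ is generated by the finite set $\GG(\omega,w)$ and the multiplications by $t^\mu$, where
$\mu$ runs through a basis of $\Lv$.
\item Let the $b_i$ generate $\Lv$. If $\gamma$ is non--resonant, the coordinates of $\bS_C$ are a
basis of solutions of $\HH(\gamma)$, so (ii) gives its full monodromy group. For arbitrary $\gamma$,
the same holds for the contiguous indices $\gamma+(k,\dots,k)$ with any large integer $k$.
\item Let the $b_i$ generate $\Lv$. Whenever $\HH(\gamma)$ has rank $\vol\cA$, its monodromy along
$\lambda$ has the same characteristic polynomial as the specialization of $M_\lambda$.
\end{enumerate}

\pf First let $\gamma$ be generic. Apply \ref{zariski} to the bundle of cylinders
$\Lv_\C/\Z w\to\Lv_\C/\C w$. As $w$ lies on no hyperplane, \ref{location}(iii) shows that $\Delta$
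is proper and finite over the base. A section is obtained by going far in the direction $-\I w$. So
$\pi_1(U)$ is generated by a general fibre and by the translations deep in $C$. For $\phi_0$ as in
\ref{rays}, the half $\Im\theta\le0$ of the fibre misses $\Delta$. The fibre therefore contributes
$t^w$ and $H(\phi_0,w)$. By \ref{rays}, the monodromy group has the generators listed in (ii). By
\ref{integral}, it consists of matrices invertible over $R$.

Fix $\lambda$. Almost all $\gamma\in\R^N$ are generic, and there are only countably many matrices
over $R$. So one matrix $M_\lambda$ serves for a set of $\gamma\in\R^N$ of positive measure. Both
$M_\lambda\bS_C$ and the continuation of $\bS_C$ are entire in $\gamma$, by \ref{allgamma} and
\ref{location}(i). Hence they agree everywhere. The same argument applies to $\Pi$. Specialization
at a generic $\gamma$ is injective on $R$, which gives uniqueness and completes (i) and (ii).

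For (iii), choose a representative $s$ of each $t\in X_C$. Shifting $\gamma$ by $(k,\dots,k)$ does
not change $K_{C,\gamma}$, and for large $k$ it makes $\bG(s)\neq0$ at all these $s$. A linear form
on $K_{C,\gamma}$ is a sum of distributions $p_t$ supported at the points $t$. Its value on $\bS_C$
is a series in distinct exponentials of $\phi$ with polynomial coefficients. If this series
vanishes, then the distribution $\bG p_t$ at $s$ kills all functions $e(\pair{\phi,\cdot})$, so
$p_t=0$. Thus the $\vol\cA$ coordinates of $\bS_C$ are independent. The vector $\cA(1,\dots,1)$ is
interior to $\R_{\ge0}\cA$, so the rank is $\vol\cA$ for large $k$ by Proposition A(i). Finally,
$D_i$ takes $\bS_C$ to the same vector with $\gamma_i$ lowered by $1$. In the non--resonant case
Proposition A(ii) brings us back to $k=0$.

For (iv), the proof of \ref{location}(i) shows that off $\Delta^\sharp$ the systems $\HH(\gamma)$
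form a coherent sheaf in $(\phi,\gamma)$ with a connection in $\phi$. It is locally free wherever
its rank takes the general value $\vol\cA$. There the characteristic polynomials of the monodromy
are holomorphic in $\gamma$, and (iii) computes them on a dense set. \qed

\pph\label{rankone}\textbf{One variable.} Take $b=(1,\dots,1,-1,\dots,-1)$ and
$\gamma=(-\alpha,\beta)$. Then $K_{C_\pm,\gamma}=\C[t^{\pm1}]/Q_\pm$ are the spaces of jets at the
exponents. In jet coordinates, $\bS_{C_\pm}$ are the local solutions of \cite{GM}, and $\Pi$ is the
quotient of two generalized Vandermonde matrices. Theorem \ref{main}(i) gives $M_0=t$ and
$M_\infty=\Pi^{-1}t^{-1}\Pi$. This is \cite[Theorem 5.8]{GM}, without the assumptions that the
indices are real and that $\alpha_i\not\equiv\beta_j\bmod\Z$.

\pph\textbf{Example.} Appell's $F_4$ is not quasi--symmetric and has no Mellin--Barnes basis
\cite{Be2}. Here $b_1=b_2=(1,0)$, $b_3=b_4=(0,1)$ and $b_5=b_6=(-1,-1)$. Take the wall
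$W=\R_{>0}b_1$ with $\ell=(0,1)$. Then $K_{C_+}$ has the basis
$1,t_1^{-1},t_2^{-1},t_1^{-1}t_2^{-1}$, and the derived product has the forms $1,1,-2$. The set
$\GG(W)$ has three elements. One is $1-Q_-\rho$, the monodromy around the whole cluster. The other
two are pseudoreflections. The first of them fixes the last three basis vectors and sends $1$ to
$1-(1-u_5)(1-u_6)$. Its determinant is $-q_1\cdots q_6$, in agreement with the classical value
(see \cite{Go}).

\pph\textbf{Remark.} We obtain generators but no relations, and we do not decide whether Beukers's
subgroup is the whole group under his hypothesis. For resonant $\gamma$ the coordinates of $\bS_C$
may span only part of the solution space. The rest is then described only by (iv), and not at all
where the rank jumps.

\end{document}
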